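# Split Cycle by Cuts: A Short Proof of Independence of Clones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holliday and Pacuit proved that their voting method, Split Cycle, is *independent of clones*. We give a shorter proof, starting from the original definition and allowing arbitrary asymmetric ballots. Each defeat is witnessed by a single set of candidates, a *cut*, and the preimage of a cut under the merging of clones is again a cut. This replaces the rerouting of cycles and the case analysis in the original proof. The same tools give Condorcet consistency, *immunity to spoilers*, and *positive* and *negative involvement* in a few lines each.

## 1 Introduction

A voting method is independent of clones if withdrawing one of a group of similar candidates affects neither which outsiders win nor whether the group contains a winner (Tideman 1987). Holliday and Pacuit (2023) introduced a method with this property, Split Cycle. It disregards every majority victory that is weakest in some majority cycle and elects the candidates against whom no victory remains.

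In this paper, we give a short proof of their main theorem, together with the other properties of Split Cycle announced in their title and abstract.

**Theorem 1.1** (Holliday and Pacuit 2023). On the domain of all profiles of asymmetric ballots, Split Cycle is a voting method satisfying independence of clones. It also satisfies Condorcet consistency, immunity to spoilers, positive involvement, and negative involvement.

Our proof relies on no outside result. We do not revisit Holliday and Pacuit's survey of which other voting methods violate these criteria.

### 1.1 The Problem of Cycles

The substantial part of Theorem 1.1 is independence of clones. Defeat is defined by a condition on all simple cycles through two candidates, and a cycle may enter and leave a set of clones many times. The original proof (Holliday and Pacuit 2023, Lemmas 3.12 and 3.15 and Appendix A) handles this in four stages:

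1. It reduces defeat to a comparison with a "cycle number," a maximum over cycles of a minimum over edges.
2. It reroutes cycles through a chosen clone, keeping them simple and no weaker.
3. It shows that cycle numbers survive the deletion of a clone, with cases according to which candidates are clones.
4. It derives the two clauses of independence of clones by separate arguments.

The theorem has been verified in Lean (Holliday, Norman, and Pacuit 2021). We know of no shorter proof in the literature.

### 1.2 Two Main Ideas

**1. A defeat has a witness.** Candidate $a$ defeats $b$ exactly when some set contains $a$, omits $b$, and is entered only by margins smaller than that of $a$ over $b$. This condition concerns only pairs on opposite sides of the set. If a candidate is replaced by clones, we leave all of the clones on that candidate's side, and the condition is unchanged.

**2. Merge all of the clones at once.** The elections before and after the deletion of a clone become identical once the clones are merged. So it suffices to prove that merging maps the winners onto the winners. This one equation contains both clauses of independence of clones, and its proof treats clones and non-clones alike.

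Both ingredients have precedents, described in Remarks 3.6 and 4.5. Our contribution is the proof obtained by combining them.

### 1.3 Organization

Section 2 fixes notation. Section 3 defines Split Cycle and proves two lemmas, from which Section 4 derives independence of clones. Section 5 treats the remaining criteria, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Profiles and Margins

**Definition 2.1.** A *profile* $\mathbf P$ consists of a nonempty finite set $X(\mathbf P)$ of candidates, a nonempty finite set of voters, and an asymmetric relation $\mathbf P_i$ on $X(\mathbf P)$ for each voter $i$. We read $x\mathbf P_i y$ as "$i$ prefers $x$ to $y$." A *voting method* $F$ assigns to each profile a nonempty set $F(\mathbf P)\subseteq X(\mathbf P)$ of *winners*.

**Definition 2.2.** The *margin* of $x$ over $y$ is
$$m_{\mathbf P}(x,y)=|\{i : x\mathbf P_i y\}|-|\{i : y\mathbf P_i x\}|.$$
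Thus $m_{\mathbf P}(y,x)=-m_{\mathbf P}(x,y)$. The *margin graph* of $\mathbf P$ has an edge $x\to y$ whenever $m_{\mathbf P}(x,y)>0$. Paths and cycles are directed paths and cycles in this graph. A cycle is *simple* if it repeats no candidate before returning to its start.

### 2.2 Operations on Profiles

**Definition 2.3.** For nonempty $Y\subseteq X(\mathbf P)$, the profile $\mathbf P|_Y$ has candidate set $Y$ and the ballots of $\mathbf P$ restricted to $Y$. We abbreviate $\mathbf P|_{X(\mathbf P)\setminus\{c\}}$ by $\mathbf P_{-c}$.

## 3 Split Cycle

### 3.1 Defeat via Cycles

We begin with Holliday and Pacuit's definition and two of its immediate consequences.

**Definition 3.1.** Candidate $a$ *defeats* $b$ in $\mathbf P$ if $m_{\mathbf P}(a,b)>0$ and every simple cycle containing $a$ and $b$ has an edge of margin less than $m_{\mathbf P}(a,b)$. The set $SC(\mathbf P)$ of *Split Cycle winners* consists of the candidates whom no one defeats.

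**Lemma 3.2.** Let $\mathbf P$ be a profile.

1. If $a$ defeats $b$ in $\mathbf P$ and $a,b\in Y\subseteq X(\mathbf P)$, then $a$ defeats $b$ in $\mathbf P|_Y$.
2. $SC(\mathbf P)\neq\varnothing$. Hence Split Cycle is a voting method.

*Proof.* For part 1, restriction preserves margins and creates no cycles. For part 2, if every candidate were defeated, then by finiteness some simple cycle would consist entirely of defeats. But an edge of least margin on that cycle is not a defeat. ∎

### 3.2 Defeat via Cuts

**Definition 3.3.** A *cut for $(a,b)$ in $\mathbf P$* is a set $S\subseteq X(\mathbf P)$ such that $a\in S$, $b\notin S$, and
$$m_{\mathbf P}(x,y)<m_{\mathbf P}(a,b)\qquad\text{for all }x\notin S\text{ and }y\in S.\tag{1}$$

**Lemma 3.4.** Candidate $a$ defeats $b$ in $\mathbf P$ if and only if there is a cut for $(a,b)$ in $\mathbf P$.

*Proof.* Let $t=m_{\mathbf P}(a,b)$. Suppose $S$ is a cut for $(a,b)$. Taking $(x,y)=(b,a)$ in (1) gives $-t<t$, so $t>0$. Every cycle containing $a$ and $b$ has an edge entering $S$, and its margin is less than $t$. Hence $a$ defeats $b$.

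Conversely, suppose $a$ defeats $b$, so $t>0$. Let $S$ consist of $a$ and all candidates with a path to $a$ whose margins are all at least $t$. If $y\in S$ and $m_{\mathbf P}(x,y)\geq t$, then $x\in S$, so (1) holds. If $b$ were in $S$, a shortest such path from $b$ to $a$, followed by $a\to b$, would be a simple cycle with no margin less than $t$, contradicting that $a$ defeats $b$. Hence $S$ is a cut for $(a,b)$. ∎

No later proof mentions a path or a cycle.

**Example 3.5.** Consider the margin graph $a\xrightarrow{5}b\xrightarrow{3}c\xrightarrow{1}a$. The set $\{a,b\}$ is a cut for $(b,c)$, since the only edge entering it has margin $1$. Now replace $a$ by candidates $a_1,\dots,a_k$, each with the same margins against $b$ and $c$ that $a$ had. Whatever the margins among the $a_j$, the set $\{a_1,\dots,a_k,b\}$ is a cut for $(b,c)$.

**Remark 3.6.** Lemma 3.4 is an instance of the classical duality between bottleneck paths and cuts (see Edmonds and Fulkerson 1970). The path form of Split Cycle appears in Holliday and Pacuit 2023, Lemma 3.17, and is closely related to Heitzig's (2002) immunity from binary arguments. Ding, Holliday, and Pacuit (2022) have already applied minimal cuts to Split Cycle, in proving their axiomatic characterization of the method.

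## 4 Independence of Clones

**Definition 4.1.** A set $C\subseteq X(\mathbf P)$ with $2\leq|C|<|X(\mathbf P)|$ is a *set of clones* if for all $c,c'\in C$, all $x\notin C$, and all voters $i$, we have $c\mathbf P_i x\Leftrightarrow c'\mathbf P_i x$ and $x\mathbf P_i c\Leftrightarrow x\mathbf P_i c'$.

A voting method $F$ satisfies *independence of clones* if for every such $\mathbf P$ and $C$ and every $c\in C$:

1. $F(\mathbf P)\setminus C=F(\mathbf P_{-c})\setminus C$;
2. $F(\mathbf P)$ meets $C$ if and only if $F(\mathbf P_{-c})$ meets $C\setminus\{c\}$.

The merging of clones is an example of the following kind of map.

**Definition 4.2.** A *contraction* from $\mathbf P$ to $\mathbf Q$ is a surjection $\pi:X(\mathbf P)\to X(\mathbf Q)$ such that
$$m_{\mathbf P}(x,y)=m_{\mathbf Q}(\pi(x),\pi(y))\qquad\text{whenever }\pi(x)\neq\pi(y).$$
Its *blocks* are the sets $\pi^{-1}(q)$ for $q\in X(\mathbf Q)$.

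**Proposition 4.3.** If $\pi$ is a contraction from $\mathbf P$ to $\mathbf Q$, then $\pi[SC(\mathbf P)]=SC(\mathbf Q)$.

*Proof.* ($\subseteq$) Suppose $\pi(b)$ is defeated in $\mathbf Q$, say by $\pi(a)$. By Lemma 3.4, there is a cut $S$ for $(\pi(a),\pi(b))$. Candidates on opposite sides of $\pi^{-1}[S]$ have different images, so $\pi$ preserves the margins between them. Hence $\pi^{-1}[S]$ is a cut for $(a,b)$, and $b$ is defeated in $\mathbf P$.

($\supseteq$) Let $q\in SC(\mathbf Q)$ and $B=\pi^{-1}(q)$. By Lemma 3.2.2, we can pick $b\in SC(\mathbf P|_B)$. We claim that $b\in SC(\mathbf P)$. By Lemma 3.2.1, it suffices to find, for each candidate $a$, a set $Y$ containing $a$ and $b$ such that $b$ wins in $\mathbf P|_Y$. If $a\in B$, take $Y=B$. Otherwise let $Y$ consist of one candidate from each block, including $a$ and $b$. Then $\pi$ restricts to a margin-preserving bijection from $Y$ to $X(\mathbf Q)$ that sends $b$ to the winner $q$, so $b$ wins in $\mathbf P|_Y$. ∎

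**Theorem 4.4.** Split Cycle is independent of clones.

*Proof.* Given $\mathbf P$, $C$, and $c$ as in Definition 4.1, pick $d\in C\setminus\{c\}$. Let $\pi$ send every member of $C$ to $d$ and fix all other candidates, and let $\mathbf Q$ be the restriction of $\mathbf P$ to the image of $\pi$. All clones have the same margin over any given non-clone. So $\pi$ is a contraction from $\mathbf P$ to $\mathbf Q$, and it restricts to a contraction from $\mathbf P_{-c}$ to $\mathbf Q$. By Proposition 4.3,
$$\pi[SC(\mathbf P)]=SC(\mathbf Q)=\pi[SC(\mathbf P_{-c})].$$
That the two outer sets contain the same non-clones is clause 1. That they agree on whether they contain $d$ is clause 2. ∎

**Remark 4.5.** The merged election is what Laffond, Lainé, and Laslier (1996) call a *summary*, and Proposition 4.3 is a weighted relative of *weak composition consistency* for tournament solutions (Laslier 1997). The proof shows that every winner within a winning block wins overall. The converse is false, since Split Cycle is not composition consistent (Berker et al. 2025).

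## 5 Other Criteria

We now complete the proof of Theorem 1.1. We also prove non-negative responsiveness and rejectability, the two further criteria in the three combinations by which Holliday and Pacuit distinguish Split Cycle from known methods. Lemmas 3.2.2 and 3.4 are used without comment.

### 5.1 Dominance Criteria

**Definition 5.1.** A nonempty set $S\subseteq X(\mathbf P)$ is *dominant* if each member has a positive margin over each nonmember. A voting method $F$ satisfies the *Smith criterion* if $F(\mathbf P)$ is contained in every dominant set. It is *Condorcet consistent* if $F(\mathbf P)=\{a\}$ whenever $\{a\}$ is dominant.

**Proposition 5.2.** Split Cycle satisfies the Smith criterion and hence is Condorcet consistent.

*Proof.* If $S$ is dominant, $a\in S$, and $b\notin S$, then the left side of (1) is negative and the right side is positive. So $S$ is a cut for $(a,b)$. ∎

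### 5.2 Spoilers and Stability

**Definition 5.3.** A voting method $F$ satisfies *strong stability for winners* if $a\in F(\mathbf P_{-b})$ and $m_{\mathbf P}(a,b)\geq0$ imply $a\in F(\mathbf P)$. It satisfies *immunity to spoilers* if $a\in F(\mathbf P_{-b})$ and $m_{\mathbf P}(a,b)>0$ imply that $a$ or $b$ belongs to $F(\mathbf P)$.

Here the original argument was already short, and the following is essentially that argument.

**Proposition 5.4.** Split Cycle satisfies strong stability for winners and hence immunity to spoilers.

*Proof.* If $m_{\mathbf P}(a,b)\geq 0$, then $b$ does not defeat $a$. If also $a\in SC(\mathbf P_{-b})$, then by Lemma 3.2.1 no one else defeats $a$ in $\mathbf P$. ∎

### 5.3 Monotonicity Criteria

**Definition 5.5.** A voting method satisfies:

1. *positive involvement* if a winner $b$ still wins after we add a voter who prefers $b$ to every other candidate;
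2. *negative involvement* if a loser $b$ still loses after we add a voter who prefers every other candidate to $b$;
3. *non-negative responsiveness* if a winner $b$ still wins after a *lift* of $b$, in which ballots change only by gaining pairs $(b,x)$ or losing pairs $(x,b)$.

**Proposition 5.6.** Split Cycle satisfies all three criteria.

*Proof.* Let $S$ be a cut for $(a,b)$. Suppose we add a voter who prefers $a$ to $b$, or remove a voter who prefers $b$ to $a$. The right side of (1) rises by $1$ and the left side by at most $1$, so $S$ remains a cut. The first operation gives negative involvement, and the second gives the contrapositive of positive involvement.

Undoing a lift of $b$ cannot lower the right side of (1). Nor can it raise the left side, since $y\neq b$ there. So $S$ again remains a cut, which gives the contrapositive of non-negative responsiveness. ∎

Theorem 1.1 now follows from Lemma 3.2.2, Theorem 4.4, and Propositions 5.2, 5.4, and 5.6.

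### 5.4 Rejectability

**Definition 5.7.** A voting method satisfies *rejectability* if any one of several tied winners can be made the unique winner by adding voters, without decreasing any positive margin.

The original proof uses Debord's realization theorem, a lemma on overwhelming majorities, and an analysis of how shortest paths meet cycles. With cuts, we need only McGarvey's (1953) pairs of ballots, which we write out below.

**Proposition 5.8.** Rejectability holds for Split Cycle, even if the added ballots must be linear orders.

*Proof.* Let $a\in SC(\mathbf P)$. List the candidates one at a time as $a=x_1,x_2,\dots,x_n$, so that each $x_j$ with $j>1$ has an earlier candidate $p_j$ with $m_{\mathbf P}(p_j,x_j)\geq0$. The process cannot stall: if it did, the unlisted candidates would form a dominant set omitting $a$, contrary to Proposition 5.2.

Let $M\geq 0$ be the largest margin in $\mathbf P$. For each $j>1$, add $M+1$ copies of the two linear ballots
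$$p_j\,x_j\,z_1\cdots z_{n-2}\qquad\text{and}\qquad z_{n-2}\cdots z_1\,p_j\,x_j,$$
where $z_1,\dots,z_{n-2}$ are the other candidates. These ballots raise the margin of $p_j$ over $x_j$ above $M$ and cancel on every other pair. The pairs $\{p_j,x_j\}$ are distinct, so no positive margin decreases. Every margin of a later candidate over an earlier one is still at most $M$. Hence $\{x_1,\dots,x_{j-1}\}$ is a cut for $(p_j,x_j)$ in the new profile for each $j>1$, leaving $a$ as the unique winner. ∎

## 6 Conclusion

Independence of clones for Split Cycle follows from three facts:

1. Every election has a winner.
2. Defeats persist when other candidates are removed.
3. The preimage of a cut under a contraction is a cut.

The first two are immediate from the description of defeat by cycles, and the third is immediate from the description by cuts. Once Lemma 3.4 makes both descriptions available, no cycle has to be carried from one election to another.

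## References

Berker, R. E., S. Casacuberta, I. Robinson, C. Ong, V. Conitzer, and E. Elkind (2025). From independence of clones to composition consistency: A hierarchy of barriers to strategic nomination. arXiv:2502.16973.

Ding, Y., W. H. Holliday, and E. Pacuit (2022). An axiomatic characterization of Split Cycle. arXiv:2210.12503.

Edmonds, J., and D. R. Fulkerson (1970). Bottleneck extrema. *Journal of Combinatorial Theory* 8, 299–306.

Heitzig, J. (2002). Social choice under incomplete, cyclic preferences. arXiv:math/0201285.

Holliday, W. H., C. Norman, and E. Pacuit (2021). Voting theory in the Lean theorem prover. In *Proceedings of LORI-VIII*. Springer. arXiv:2110.08453.

Holliday, W. H., and E. Pacuit (2023). Split Cycle: A new Condorcet-consistent voting method independent of clones and immune to spoilers. *Public Choice* 197, 1–62. arXiv:2004.02350.

Laffond, G., J. Lainé, and J.-F. Laslier (1996). Composition-consistent tournament solutions and social choice functions. *Social Choice and Welfare* 13, 75–93.

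Laslier, J.-F. (1997). *Tournament Solutions and Majority Voting*. Springer.

McGarvey, D. C. (1953). A theorem on the construction of voting paradoxes. *Econometrica* 21, 608–610.

Tideman, T. N. (1987). Independence of clones as a criterion for voting rules. *Social Choice and Welfare* 4, 185–206.
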